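\documentclass[twocolumn,prb,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}

\title{Quantum corrections to magnetoconductivity:
the complete second order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The interference magnetoconductivity of noninteracting
two-dimensional electrons with a given phase breaking time is
calculated to second order in the inverse conductance $1/g$, for an
arbitrary ratio $b$ of the magnetic field to the dephasing field.
This order was previously known with logarithmic accuracy, as a
reduced prefactor of the Hikami-Larkin-Nagaoka formula. The full
correction is a single integral, and it changes the line shape. The
effective prefactor is $1-1/g$ for $b\to\infty$ but $1-0.327/g$ for
$b\to0$. Both asymptotes are found in closed form. Combined with the
renormalization group, the result gives the conductance with an error
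$O(g^{-2})$ uniformly in $b$. It also gives the in-field conductance
of a system that is strongly localized at zero field. An elementary
exact bound limits the temperature dependence that interference can
produce at any conductance.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

A weak perpendicular field $B$ raises the conductivity of a
disordered two-dimensional (2D) electron gas by destroying the
interference of time-reversed paths. Let $g$ and $g_B$ be the
conductivities without and with the field, in units of
$G_0=e^2/(2\pi^2\hbar)$. For $g\to\infty$ the difference $g_B-g$ is
the Hikami-Larkin-Nagaoka (HLN) function\cite{HLN}
\begin{equation}
Y(b)=\psi\Bigl(\frac12+\frac1b\Bigr)+\ln b,\qquad
b=\frac{4eBD\tau_\varphi}{\hbar},
\label{Y}
\end{equation}
where $\psi$ is the digamma function, $D$ the diffusion coefficient,
and $\tau_\varphi$ the phase breaking time.

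Minkov {\it et al.}\cite{source} followed this effect in gated
quantum wells down to conductivities far below $e^2/h$. They
described the temperature dependence by the self-consistent
equation\cite{VW}
\begin{equation}
g+\ln g={\rm const}-\ln\tau_\varphi ,
\label{VW}
\end{equation}
and, by analogy, fitted the change of $g+\ln g$ in a field by
$\alpha Y(b)$. For $\alpha=1$ this means $g_B-g=Y-Y/g+\dots$.
Minkov, Germanenko, and Gornyi\cite{MGG} later obtained the term
$-Y/g$ from the two-loop logarithms. Together with the interplay of
interference and Coulomb interaction,\cite{AAG} it gives the
prefactor $\alpha\simeq1-2/g$ that has been used
since.\cite{giant,review}

That calculation fixes the coefficient of $\ln b$. It does not fix
the function of $b$ in the region $b\lesssim1$, or the constant
added to $\ln b$, and $\tau_\varphi$ is extracted from these. Other
work on the orthogonal-unitary crossover concerns its scaling
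properties\cite{cross,LI} or replaces the field by a Cooperon
mass.\cite{Kett} Two-loop terms beyond the logarithm are available
in the pure unitary class.\cite{Hik81,ONMW} To our knowledge, three
questions remain: (i) what is the $1/g$ term at arbitrary $b$,
(ii) how does it continue to fields where $Y$ is comparable with
$g$, and (iii) how steep can an interference-induced temperature
dependence be below $e^2/h$?

This paper answers them for noninteracting electrons with a given
$\tau_\varphi$. The main result is
\begin{equation}
g_B-g=Y(b)+\frac{F(b)}{g}+O(g^{-2}),
\label{main}
\end{equation}
with $F$ given by Eq.~(\ref{F}). Its extension to arbitrarily large
$b$ is Eq.~(\ref{uniform}), and the answer to (iii) is
Eq.~(\ref{bound}).

\section{Model}
\label{sec:model}

Consider spin-degenerate electrons in a random potential, without
spin-orbit coupling. Dephasing enters as in Eq.~(\ref{VW}), through
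an imaginary frequency $\omega=i/\tau_\varphi$ in the Kubo formula:
\begin{equation}
\sigma=\frac{2e^2}{V}\Bigl\langle\sum_{jk}|v^x_{jk}|^2\,
\frac{f_j-f_k}{E_k-E_j}\,
\frac{\tau_\varphi}{1+\omega_{jk}^2\tau_\varphi^2}\Bigr\rangle .
\label{Kubo}
\end{equation}
Here $V$ is the area, $E_j$ and $f_j$ are the exact levels and their
occupations, and $\hbar\omega_{jk}=E_j-E_k$. The {\it actual}
zero-field conductivity defines $D$ through $gG_0=2e^2\nu D$, where
$\nu$ is the density of states per spin. This $D$, and not its Drude
value $D_0$, is used in $b$ and in
$L_\varphi=(D\tau_\varphi)^{1/2}$.

Except in the derivation of Eq.~(\ref{bound}), the mean free path is
taken to be much shorter than $L_\varphi$ and
$l_B=(\hbar/eB)^{1/2}$. The problem then reduces to the replica
sigma model\cite{sigma,EM}
\begin{gather}
S=\frac1{4t}\int d^dr\,
\Tr\bigl[-(\nabla Q)^2+2m_0^2\Lambda Q\bigr],
\label{S}\\
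Q=\begin{pmatrix}R_1&X\\-X^\dagger&-R_2\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\nonumber
\end{gather}
with $R_1=(1+XX^\dagger)^{1/2}$, $R_2=(1+X^\dagger X)^{1/2}$,
$m_0^2=1/D_0\tau_\varphi$, and $t=8\pi/g_0$. Here $g_0$ is the bare
conductance.

An index $a$ of the $2n\times2n$ matrix $X$ labels one of $n\to0$
replicas and a charge $s_a=\pm1$. Writing $\bar a$ for the same
replica with the opposite charge, one has
\[
X^*_{ab}=X_{\bar a\bar b},\qquad
\nabla X_{ab}=\Bigl[\partial-\frac{ie}{\hbar}(s_a-s_b){\bf A}\Bigr]
X_{ab}.
\]
We use dimensional regularization, with the field in two of the
$d=2+\epsilon$ directions. Terms proportional to $\delta(0)$,
including the Jacobian, then vanish.

The quadratic part of $S$ gives
\[
\langle X_{ab}({\bf r})X^*_{cd}({\bf r}')\rangle=
t\,\delta_{ac}\delta_{bd}\times
\begin{cases}P,&s_a=s_b,\\ C\text{ or }C^*,&s_a\ne s_b.\end{cases}
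\]
The diffuson is $P({\bf r}-{\bf r}')$ and the Cooperon is
$C=e^{i\Phi}c({\bf r}-{\bf r}')$, where $\Phi$ is the phase of a
charge $2e$ along the straight line from ${\bf r}'$ to ${\bf r}$.
They obey
\begin{equation}
(-\partial^2+m_0^2)P=(-\partial^2+u^2+m_0^2)c=\delta({\bf r}),
\label{eom}
\end{equation}
with ${\bf u}=(\beta/2)(y,-x)$ and $\beta=2eB/\hbar$. Their values
at coinciding points are denoted by $P_0$ and $C_0$, and
$C_2=-\partial C_0/\partial m_0^2$. A closed index loop is
proportional to $n$ and drops out. For this reason
$\langle R_1\rangle=\langle R_2\rangle=1$.

\section{Results and discussion}

\subsection{The case $g\gg1$}
\label{subsec1}

We first express the conductivity as a response of the model
(\ref{S}), then evaluate three contributions to it, and finally
eliminate the bare parameters.

Let $\theta$ be the projector on one replica, so that
$N=\Tr\theta\theta^\dagger=2$. Introduce a source $a$ by
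\[
\nabla_xQ\to\nabla_xQ+a[{\cal T},Q],\qquad
{\cal T}=\begin{pmatrix}0&\theta\\ \theta^\dagger&0\end{pmatrix}.
\]
The diffuson components of $X$ describe the density. Their exact
propagator at small $q$ is $t/(zq^2+m_0^2)$, with $z=g_B/g_0$.

For $a=\partial_x\phi$, the rotation
$Q\to e^{-\phi{\cal T}}Qe^{\phi{\cal T}}$ removes the source and
replaces $\Lambda$ by $e^{2\phi{\cal T}}\Lambda$ in Eq.~(\ref{S}).
Since $\Tr{\cal T}\Lambda Q=2\Tr\theta^\dagger X$ and
$\langle\Tr{\cal T}^2\Lambda Q\rangle=2N$, the free energy changes
by
\[
\frac{2N}{t}\Bigl[m_0^2-\frac{m_0^4}{zq^2+m_0^2}\Bigr]|\phi_q|^2
\;\to\;\frac{2N}{t}\,z\,|a_q|^2
\]
as $q\to0$. Thus $z$ is the response to a uniform $a$.

Expanded directly, the action acquires the density
\[
-\frac at\Tr{\cal T}Q\nabla_xQ
-\frac{a^2}{2t}\Tr({\cal T}Q{\cal T}Q-{\cal T}^2),
\]
in which
\[
\Tr{\cal T}Q\nabla_xQ=\Tr\theta^\dagger
\bigl(2\nabla_xX-X\nabla_xX^\dagger X\bigr)+O(X^5).
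\]
The term linear in $X$ is a total derivative. Therefore, through
order $t^2$,
\begin{align}
z={}&\frac1{2N}\bigl\langle N+\Tr R_1\theta R_2\theta^\dagger
-\Tr\theta X^\dagger\theta X^\dagger\bigr\rangle\nonumber\\
&-\frac{\langle J^2\rangle}{4NtV},
\label{z}
\end{align}
where $J=\int d^dr\,\Tr\theta^\dagger X\nabla_xX^\dagger X$.

{\it The term $\Tr\theta X^\dagger\theta X^\dagger$.} It equals
$\theta_{ab}X^*_{cb}\theta_{cd}X^*_{ad}$, and the contraction sets
$c=\bar a$, $d=\bar b$. Because $\theta$ conserves charge, the
average is $Nt$ times the full Cooperon at coinciding points. We
need this Cooperon to one loop. The quartic action is
\begin{align*}
S_4=-\frac1{8t}\int d^dr\,\Tr\bigl[&2\nabla XX^\dagger\nabla XX^\dagger
+\nabla XX^\dagger X\nabla X^\dagger\\
&+\nabla X^\dagger XX^\dagger\nabla X+m_0^2(XX^\dagger)^2\bigr].
\end{align*}
Contracting neighboring factors closes an index loop. Contracting
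opposite factors, $X_{ab}$ with $X_{\bar a\bar b}$, leaves
$X_{a\bar b}X^*_{a\bar b}$. Hence an external Cooperon is dressed by
a diffuson, as in the self-consistent scheme of
Ref.~\onlinecite{YOF}.

The second and third terms of $S_4$ give loops with one gradient,
which vanish by isotropy. The loop with two gradients is
$-m_0^2P_0$, by Eq.~(\ref{eom}). The first and last terms therefore
give
\[
-\tfrac14\Tr\bigl[P_0\nabla X\nabla X^\dagger
+(-m_0^2P_0+m_0^2P_0)XX^\dagger\bigr].
\]
The mass is unchanged, and the inverse Cooperon becomes
$-(1-tP_0/2)\nabla^2+m_0^2$. Its value at coinciding points
increases by $(tP_0/2)(C_0-m_0^2C_2)$. The contribution to $z$ is
\begin{equation}
-\frac t2C_0-\frac{t^2}4P_0\bigl(C_0-m_0^2C_2\bigr).
\label{z1}
\end{equation}

{\it The term $\Tr R_1\theta R_2\theta^\dagger$.} Its average is $N$
plus that of
\[
\tfrac14X_{ab}X^*_{cb}\theta_{cd}X^*_{ed}X_{ef}\theta^*_{af}.
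\]
Pairing the first field with the second closes a loop. Pairing it
with the third sets $a=c=e$ and $b=d=f$, which gives two diffusons.
Pairing it with the fourth sets $a=c=\bar e$ and $d=f=\bar b$, which
gives two Cooperons. With the constant $N$ of Eq.~(\ref{z}), the
contribution to $z$ is
\begin{equation}
1+\frac{t^2}8\bigl(P_0^2+C_0^2\bigr).
\label{z2}
\end{equation}

{\it The term $\langle J^2\rangle$.} The integrand of $J$ is
$\theta^*_{ad}X_{ab}\nabla_xX^*_{cb}X_{cd}$. Contractions inside $J$
vanish or leave a total derivative. There remain six pairings of its
three fields with those of $J^*=J$, whose indices we mark by primes.
\begin{itemize}
\item The identity and the transpositions (12) and (23) contain a
closed loop.
\item The transposition (13) sets $a=c=c'=a'$ and $b=d=d'=b'$. It
gives $-P^2\partial_x^2P$.
\item One cyclic pairing sets $a=c=a'=\bar c'$ and
$d=d'=b'=\bar b$. The other sets $a=a'=c'=\bar c$ and
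$d=d'=b=\bar b'$. Each gives $P\,(\nabla'_xC)(\nabla_xC)^*$ or its
complex conjugate, depending on $s_a$.
\end{itemize}
The covariant derivatives at the two ends are
\[
\nabla_xC=e^{i\Phi}(\partial_x+iu_x)c,\qquad
\nabla'_xC=e^{i\Phi}(-\partial_x+iu_x)c.
\]
The phase $\Phi$ cancels in the product. The sum over $s_a$ selects
the real part, $u_x^2c^2-(\partial_xc)^2$. After an integration by
parts of the diffuson term, $\langle J^2\rangle=2Nt^3VI_x$, where
\begin{equation}
I_x=\int d^dr\,P\bigl[(\partial_xP)^2-(\partial_xc)^2+u_x^2c^2\bigr].
\label{Ix}
\end{equation}

Adding the three contributions, we obtain
\begin{align}
z={}&1-\frac t2C_0+\frac{t^2}4m_0^2P_0C_2\nonumber\\
&+\frac{t^2}8(P_0-C_0)^2-\frac{t^2}2I_x+O(t^3).
\label{zfull}
\end{align}
As a check, delete the Cooperons. Equation~(\ref{eom}) then turns
Eq.~(\ref{zfull}) into
\begin{equation}
z=1+\frac{t^2}8\Bigl[\frac{d-2}dP_0^2
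+\frac2dm_0^2\int d^dr\,P^3\Bigr].
\label{unit}
\end{equation}
This is the diagrammatic result for the unitary class, including its
nonlogarithmic part [Eq.~(18) of Ref.~\onlinecite{ONMW}].

We now pass to measurable parameters. The actual dephasing length is
given by
\[
m^2\equiv L_\varphi^{-2}=\frac{m_0^2}{z(B=0)}
=m_0^2\Bigl(1+\frac t2P_0+\dots\Bigr).
\]
The second and third terms of Eq.~(\ref{zfull}) are therefore just
$-(t/2)C_0$ evaluated at the mass $m$, in any $d$. From here on all
propagators have this mass. At $B=0$ the last two terms vanish, so
\begin{equation}
g=g_0-4\pi P_0+O(g^{-2}).
\label{zero}
\end{equation}
Since $L_\varphi^2\propto g\tau_\varphi$, this reproduces
Eq.~(\ref{VW}).

The difference $g_B-g$ is finite in $d=2$. There
$P=K_0(mr)/2\pi$ and $c=k_b(mr)/2\pi$, with $b=2\beta/m^2$ and
\begin{equation}
k_b(r)=\tfrac12\Gamma\bigl(\tfrac12+\tfrac1b\bigr)e^{-br^2/8}\,
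U\bigl(\tfrac12+\tfrac1b,1,\tfrac{br^2}4\bigr),
\label{kb}
\end{equation}
where $U$ is the Tricomi function. At small distances
$c-P=\eta+O(r^2\ln r)$ with $\eta=-Y/4\pi$, so the integral
(\ref{Ix}) converges. Using $g_0t=8\pi$, and replacing $g_0$ by $g$
in the second-order term, we arrive at Eq.~(\ref{main}) with
\begin{equation}
F=\tfrac12Y^2-16\pi^2(I_x+I_y).
\label{F0}
\end{equation}

This expression simplifies. Put $w=P^2-c^2$. For $r>0$,
Eq.~(\ref{eom}) gives
\[
(\partial P)^2-(\partial c)^2+u^2c^2
=\tfrac12\partial^2w-m^2w+2u^2c^2 .
\]
Apply Green's formula outside a small circle. On the circle
$w\simeq-2\eta P-\eta^2$, so the boundary term
$-2\pi r(P\partial_rw-w\partial_rP)$ tends to $\eta^2$. Thus
\[
\int d^2r\,P\,\partial^2w=m^2\int d^2r\,Pw+\eta^2,
\]
and
\[
I_x+I_y=\frac{\eta^2}2
+\int d^2r\,P\Bigl(2u^2c^2-\frac{m^2}2w\Bigr).
\]
The term $\eta^2/2$ cancels $Y^2/2$ in Eq.~(\ref{F0}). Measuring $r$
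in units of $L_\varphi$, we find
\begin{equation}
F(b)=2\int_0^\infty\! r\,dr\,K_0
\Bigl[K_0^2-\Bigl(1+\frac{b^2r^2}4\Bigr)k_b^2\Bigr].
\label{F}
\end{equation}
No cutoff or adjustable constant remains in this function.

Both limits of Eq.~(\ref{F}) involve the moments
$M_k=\int_0^\infty r^kK_0^3\,dr$. It is known\cite{Bessel} that
$M_1=3{\cal L}/4$ and $M_3={\cal L}-2/3$, where
\[
{\cal L}=\sum_{j\ge0}\Bigl[\frac1{(3j+1)^2}-\frac1{(3j+2)^2}\Bigr]
=0.781302\ldots
\]

For $b\ll1$, substitution into Eq.~(\ref{eom}) shows that
\[
k_b=K_0-\frac{b^2}{96}\bigl[r^2K_0+(2r+r^3)K_1\bigr]+O(b^4).
\]
With $\int_0^\infty r^{k+1}K_0^2K_1\,dr=(k+1)M_k/3$, this gives
\begin{equation}
F\simeq\frac{4M_1-29M_3}{72}\,b^2
=-\frac{39{\cal L}-29}{108}\,b^2 .
\label{low}
\end{equation}
Since $Y\simeq b^2/24$, the low-field magnetoconductivity is
\begin{equation}
g_B-g\simeq\frac{b^2}{24}\Bigl(1-\frac{0.3268}{g}\Bigr).
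\label{curv}
\end{equation}
The estimate $F=-Y$ is three times too large in this region.

For $b\gg1$ the Cooperon is confined to $r\sim b^{-1/2}$. With
$y=br^2/8$ one has $k_b\simeq K_0(y)/2$ and
$K_0(r)\simeq\frac12\ln(b/2y)-\gamma_E$, where $\gamma_E$ is Euler's
constant. Up to terms $O(b^{-1}\ln b)$,
\[
F=2M_1-2\int_0^\infty y\,dy\,K_0^2(y)
\Bigl[\ln\frac b{2y}-2\gamma_E\Bigr].
\]
The integral follows from the value and the derivative at $s=2$ of
$\int_0^\infty y^{s-1}K_0^2\,dy=2^{s-3}\Gamma^4(s/2)/\Gamma(s)$.
Using $\psi(1/2)=-\gamma_E-2\ln2$, we get
\begin{equation}
F\simeq-\ln b-\psi(\tfrac12)+\kappa,\qquad
\kappa=\tfrac32{\cal L}-1=0.1720 .
\label{high}
\end{equation}
The coefficient of $\ln b$ is the one required by the unitary
$\beta$ function and found in Ref.~\onlinecite{MGG}. Here it comes
from an integral over the Cooperon in a field, so it tests the
magnetic terms in Eq.~(\ref{Ix}).

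Equations (\ref{curv}) and (\ref{high}) show that the line shape
itself changes. An HLN fit to the high-field asymptote returns
$\alpha=1-1/g$ and a phase breaking time
$\tau_\varphi(1+\kappa/g)$. These parameters would give a low-field
factor $1-(1-2\kappa)/g=1-0.656/g$, in disagreement with
Eq.~(\ref{curv}). Hence no choice of $\alpha$ and $\tau_\varphi$
makes the HLN formula correct at order $1/g$.

The same function describes strong spin-orbit scattering. The
symplectic class is represented by the compact form of the model
(\ref{S}),\cite{EM} which amounts to reversing the sign of $t$. Its
one-loop correction fixes $t=-4\pi/g_0$. Equation~(\ref{zfull}) then
gives $g_B-g=-Y/2+F/4g+O(g^{-2})$.

\subsection{The case of arbitrary $\ln b$}
\label{subsec2}

The remainder in Eq.~(\ref{main}) contains powers of $\ln b$, which
can be summed. We use the minimal-subtraction $\beta$ functions of
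the orthogonal and unitary classes.\cite{Wegner,EM} In our units
they are, respectively,
\begin{align}
dg/d\ln L&=-2+O(g^{-3}),\label{bO}\\
dg/d\ln L&=-2/g-6/g^3+O(g^{-5}).\label{bU}
\end{align}

At zero field, Eq.~(\ref{zero}) shows that $g$ differs from the
running coupling at $L=L_\varphi$ by a constant and terms
$O(g^{-2})$. Equation~(\ref{bO}) then gives
\[
g=2\ln(\xi_O/L_\varphi)+O(g^{-2}),
\]
which defines a length $\xi_O$ independent of $\tau_\varphi$. For
$b\gg1$ the sum $g+Y$ is thus also independent of $\tau_\varphi$.
With the same accuracy it equals
\begin{equation}
h=2\ln(\xi_O/l_B)-\gamma_E .
\label{h}
\end{equation}

For $b\gg1$ the Cooperons are massive on scales above $l_B$.
Integrating them out leaves the unitary model, up to corrections
that fall as a power of $b$. Its mass term, proportional to
$\nu/\tau_\varphi$, is not renormalized. Its coupling at the scale
$l_B$ depends only on $h$.

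The relevant dephasing length is now
$L=L_\varphi(g_B/g)^{1/2}$. By Eq.~(\ref{unit}), $g_B$ differs from
the running coupling at this length by ${\rm const}/g_B$ and smaller
terms. Integration of Eq.~(\ref{bU}) shows that
$g_B^2-6\ln g_B+4\ln(2L/l_B)$ is independent of $\tau_\varphi$ up to
$O(1/g_B)$. Since $b=4L_\varphi^2/l_B^2$, this reads
\begin{equation}
g_B^2-4\ln g_B+2\ln(b/g)=\Psi(h)+O(1/g_B).
\label{inv}
\end{equation}

To find $\Psi$, take $g\to\infty$ at a fixed large $b$, where
Eq.~(\ref{main}) applies. It gives $g_B^2=h^2+2F+O(1/h)$, and
Eq.~(\ref{high}) yields
\begin{equation}
\Psi(h)=h^2-6\ln h+2\kappa-2\psi(\tfrac12)+O(1/h).
\label{Psi}
\end{equation}
Restoring the full functions $Y$ and $F$, we obtain one equation for
all $b$:
\begin{align}
g_B^2-4\ln g_B={}&(g+Y)^2-6\ln(g+Y)\nonumber\\
&+2\ln g+2F .
\label{uniform}
\end{align}
At fixed $b$ its large root reproduces Eq.~(\ref{main}). For
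$b\gg1$ it coincides with Eqs.~(\ref{inv}) and (\ref{Psi}), and so
contains all the terms that grow with $\ln b$. Its error in $g_B$ is
therefore $O(g^{-2})$ uniformly in $b$, within the diffusive range
of fields.

\subsection{The case $g\lesssim1$}
\label{subsec3}

The ratio $b/g=eB\tau_\varphi/(\pi^2\hbar^2\nu)$ does not contain
$D$. Consequently, Eqs.~(\ref{h})--(\ref{Psi}) express $g_B$ through
$B$, $\nu\tau_\varphi$, and $\xi_O$ alone. They remain valid when
the zero-field system is strongly localized, provided that
$l_B\ll\xi_O$, $l_B\ll L$, and $g_B\gg1$. This is the ``weak
insulator'' of Ref.~\onlinecite{MGG}. Its in-field conductance is
thus determined with an error $O(g_B^{-2})$.

The same equations give the localization scale in the field. Define
it by the invariant of Eq.~(\ref{inv}),
$\xi_U=Lg_B^{-3/2}\exp(g_B^2/4)$. Then, for $h\gg1$,
\begin{equation}
\xi_U\simeq l_B\,h^{-3/2}
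\exp\Bigl(\frac{h^2}4+\frac{\kappa+\gamma_E}2\Bigr).
\label{xi}
\end{equation}
The leading exponent is that of Lerner and Imry.\cite{LI} The
two-loop constant $\kappa$ is needed to fix the preexponential
factor. Under one-parameter scaling, $\xi_O$ and $\xi_U$ differ from
the decay lengths of wave functions by one number for each symmetry
class. Perturbation theory does not determine these numbers.

When $g_B\lesssim1$ as well, the expansion in $1/g$ fails. An exact
restriction still follows from Eq.~(\ref{Kubo}). It is an elementary
consequence of the Lorentzian form of that formula, familiar from
Ref.~\onlinecite{TK}, and we claim only the application. All the
terms of Eq.~(\ref{Kubo}) are nonnegative. The logarithmic
derivative of each with respect to $\tau_\varphi$ is
$(1-\omega_{jk}^2\tau_\varphi^2)/(1+\omega_{jk}^2\tau_\varphi^2)$.
Hence, for any disorder and any field,
\begin{equation}
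\left|\frac{\partial\ln\sigma}{\partial\ln\tau_\varphi}\right|\le1 .
\label{bound}
\end{equation}
If temperature enters only through $\tau_\varphi\propto T^{-p}$, the
conductivity cannot fall on cooling faster than $T^p$.

At the lowest density of Ref.~\onlinecite{source} ($k_Fl\simeq0.5$),
the reported conductivity falls from $6\times10^{-7}$ to
$3\times10^{-8}~\Omega^{-1}$ between $4.2$ and $0.46$~K. By
Eq.~(\ref{bound}) this requires $p\gtrsim\ln20/\ln9.1\simeq1.35$.
The exponent measured there at high conductance is $p\simeq0.9$.
Interference cut off by a rate with $p\le1$ cannot account for these
two points in any order in $1/g$. A steeper dephasing law or another
source of temperature dependence is needed.

\section{Conclusion}

The $1/g$ correction to the HLN formula has been found for the whole
orthogonal-unitary crossover, Eq.~(\ref{F}). It agrees with the
known reduced prefactor only in the leading logarithm. At low fields
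it is three times smaller, and at high fields it shifts the apparent
phase breaking time by the factor $1+0.172/g$.
Equation~(\ref{uniform}) extends the result to any $\ln b$, and
Eqs.~(\ref{inv}) and (\ref{Psi}) to a system that is localized at
zero field.

These are asymptotic results for the model of Sec.~\ref{sec:model},
and no comparison with measured curves has been made. The interplay
with the Coulomb interaction also contributes at order
$1/g$,\cite{AAG,MGG} and electron-electron dephasing is not exactly
described by a single rate.\cite{AAG} Neither effect is recalculated
here, and both must be included when data are fitted.

\end{document}
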